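\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Dperf}{D_{\operatorname{perf}}}
\newcommand{\Dqc}{D_{\operatorname{QCoh}}}
\newcommand{\sHom}{\mathscr{H}\!om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
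\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{A Nakai--Moishezon criterion for tensor generation\\ by perfect complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the vector bundles on a quasi-compact and quasi-separated scheme whose tensor powers generate the derived category: over every integral closed subscheme, some tautological line bundle on the flag bundle must be big. This extends the theorem of Ito and Olander for line bundles on Noetherian schemes. In positive characteristic we prove the corresponding criterion for all perfect complexes, answering a question of Jiang and Stevenson. In characteristic zero it holds for two-term complexes. We show that it fails for a three-term complex on a smooth projective fivefold, and that no condition on integral closed subschemes can replace it in general. We also give a criterion of Stone--Weierstrass type which holds without restriction.
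\end{abstract}

\tableofcontents

\section{Introduction}

Every perfect complex $P$ on a scheme $X$ gives rise to further perfect complexes, its tensor powers, and one can ask how much of the derived category they see. If $P$ is an ample line bundle, they see all of it:

($\ast$) \emph{For some $n$, the objects $\OO_X,P,\dots,P^{\otimes n}$ form a set of compact generators of $\Dqc(X)$.}

\noindent We call a perfect complex satisfying ($\ast$) \emph{$\otimes$-generating}. Answering a question of Brav, Ito and Olander \cite[Theorem 3.1]{IO} proved that a line bundle $\LL$ on a Noetherian scheme is $\otimes$-generating exactly when, on each integral closed subscheme, one of $\LL$ and $\LL^{-1}$ is big. They also treat finitely generated groups of line bundles. Here a line bundle on an integral scheme is \emph{big} if a positive power has a section whose non-vanishing locus is non-empty and affine. On a proper variety this is the usual notion \cite[Lemma 2.9]{IO}.

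The criterion has since been made combinatorial on toric varieties by Ito, Zeng and Zeng \cite{IZZ}. Jiang and Stevenson \cite{JS} relate generation on possibly non-Noetherian schemes to distributivity of lattices of thick subcategories. In \cite[Section 4]{JS} they ask whether the Ito--Olander criterion has an analogue for an arbitrary perfect complex, in terms of its behaviour on integral closed subschemes. We show that the answer is yes for vector bundles, yes for all perfect complexes in positive characteristic, and no for general perfect complexes in characteristic zero.

Let $\EE$ be a vector bundle of rank $r$ on an integral scheme. On the bundle $\Fl(\EE)$ of complete flags, the pullback of $\EE$ is filtered with line bundle quotients $\LL_1,\dots,\LL_r$. For $\lambda\in\ZZ^r$ put $\LL_\lambda=\bigotimes_i\LL_i^{\otimes\lambda_i}$. We say that $\EE$ is \emph{$\otimes$-big} if some $\LL_\lambda$ is big.

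\begin{theorem}\label{thm-bundles}
A vector bundle $\EE$ on a quasi-compact and quasi-separated scheme $X$ is $\otimes$-generating if and only if $\EE|_Z$ is $\otimes$-big for every integral closed subscheme $Z\subset X$.
\end{theorem}

For $\EE$ of rank one and $X$ Noetherian, this is the theorem of Ito and Olander. To pass to complexes, put
\[
\beta_P(x)=\sum_i\dim_{k(x)}H^i(P\otimes^{\mathbb L}k(x)).
\]
The level sets of $\beta_P$, with their reduced structure, are the \emph{Betti strata} of $P$. The restriction of $P$ to a Betti stratum has locally free cohomology sheaves, and we write $\HH^*$ for their direct sum. Consider the following condition.

($\dagger$) \emph{At every non-closed point $x$ of residue characteristic zero, the stalk $P_x$ is quasi-isomorphic to a finite direct sum of two-term complexes of finite free $\OO_{X,x}$-modules.}

\noindent It holds for every $P$ if $X$ is a scheme over $\mathbb F_p$, or a normal Noetherian scheme of dimension at most two. On any scheme it holds for complexes with locally free cohomology sheaves and for two-term complexes of vector bundles.

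\begin{theorem}\label{thm-complexes}
Let $X$ be a quasi-compact and quasi-separated scheme and let $P$ be a perfect complex satisfying $(\dagger)$. Then $P$ is $\otimes$-generating if and only if the vector bundle $\HH^*(P|_Z)$ is $\otimes$-big for every integral closed subscheme $Z$ of every Betti stratum.
\end{theorem}

Both results are contained in Theorem \ref{thm-main}. That theorem also covers the exact formulation of \cite{JS}, in which only positive powers of $P$ are used and they are asked to generate the complexes supported on $\Supp P$.

\begin{corollary}\label{cor-intro}
Let $X$ and $P$ be as in Theorem \ref{thm-complexes}.
\begin{enumerate}
\item If $P\oplus P^\vee$ is $\otimes$-generating, then so is $P$.
\item If $X$ is Noetherian and $f:Y\to X$ is finite and surjective, then $P$ is $\otimes$-generating if and only if $f^*P$ is.
\end{enumerate}
\end{corollary}

One would like to remove ($\dagger$). In Section \ref{section-examples} we show that this is impossible, already for complexes with three terms.

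\begin{theorem}\label{thm-counter}
Let $k$ be an algebraically closed field of characteristic zero.
\begin{enumerate}
\item There are a smooth projective fivefold $X$ over $k$ and a three-term complex $P$ of vector bundles on $X$ such that $P$ satisfies the criterion of Theorem \ref{thm-complexes} and becomes $\otimes$-generating on an \'etale double cover, but neither $P$ nor $P\oplus P^\vee$ is $\otimes$-generating.
\item There are a one-dimensional projective $k$-scheme $Y$ and two three-term complexes of vector bundles on $Y$, with isomorphic restrictions to $Y_{red}$, exactly one of which is $\otimes$-generating.
\end{enumerate}
\end{theorem}

These complexes have the structure sheaf as a direct summand, so they are also counterexamples in the formulation of \cite{JS}. We do not know whether ($\dagger$) is needed on smooth varieties of dimension three or four. The following criterion, proved in Section \ref{section-sw}, is less explicit than Theorem \ref{thm-complexes} but has no such hypothesis.

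\begin{theorem}\label{thm-sw}
Let $X$ be a quasi-compact and quasi-separated scheme. Let $\TT\subset\Dperf(X)$ be a thick subcategory which contains $\OO_X$ and is closed under tensor products. Then $\TT=\Dperf(X)$ if and only if for all distinct points $x,y$ with $y\in\overline{\{x\}}$ there is $G\in\TT$ with $\beta_G(x)\neq\beta_G(y)$.
\end{theorem}

Section \ref{section-families} extends Theorem \ref{thm-complexes} to arbitrary sets of complexes. In particular, it removes both finiteness hypotheses from \cite[Theorem 1.6]{IO}.

The Noetherian induction in our proof of sufficiency follows \cite{IO}, and our proof of necessity adapts their argument to the flag bundle. The main new difficulty is that bigness provides sections of cohomology sheaves on reduced strata, whereas generation requires morphisms of complexes on their nilpotent thickenings. We pass from one to the other in Lemma \ref{lemma-cycles} and Proposition \ref{prop-key}, and this is the step which needs ($\dagger$). Other borrowed ideas are credited where they are used.

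\medskip\noindent\textbf{Conventions.} All schemes are quasi-compact and quasi-separated. Tensor products, duals, pullbacks, restrictions and pushforwards of complexes are derived. We write $\varphi(x)=\varphi\otimes k(x)$ and say that $\varphi$ \emph{vanishes at $x$} if $\varphi(x)=0$. The non-vanishing locus of a section $t$ of a line bundle on $X$ is $X_t$. For $W\subset X$ closed, $D_{\operatorname{QCoh},W}(X)$ and $D_{\operatorname{perf},W}(X)$ consist of the objects which are zero on $X\setminus W$. A two-term complex is concentrated in two consecutive degrees, and one of its terms may be zero.

\section{Definitions and preliminaries}

\subsection{\texorpdfstring{$\otimes$}{Tensor}-generating complexes}

We write $\langle S\rangle$ for the thick subcategory spanned by a set of objects $S$, and say that $S$ \emph{classically generates} it.

\begin{definition}
For $P\in\Dperf(X)$, put $\langle P\rangle_\otimes=\langle P^{\otimes n}:n\geq0\rangle$. We say that $P$ is \emph{$\otimes$-generating} if $\langle P\rangle_\otimes=\Dperf(X)$.
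\end{definition}

The category $\langle P\rangle_\otimes$ is closed under tensor products. The definition agrees with ($\ast$) by part (i) of the next lemma, which collects the general results we use.

\begin{lemma}\label{lemma-facts}
Let $j:V\to X$ be a quasi-compact open subscheme with complement $W$.
\begin{enumerate}
\item $\Dperf(X)$ has a classical generator. A subset of $D_{\operatorname{perf},W}(X)$ classically generates it if and only if its right orthogonal in $D_{\operatorname{QCoh},W}(X)$ is zero.
\item Pushforward along a quasi-affine morphism is conservative, so pullback along it preserves classical generation. Ample line bundles are $\otimes$-generating. In particular, $\OO_X$ is a classical generator if $X$ is quasi-affine.
\item $W$ is the support of a perfect complex $T$. For any such $T$, if $K\in\Dqc(X)$ and $T^\vee\otimes K=0$, then $K\cong j_*j^*K$.
\item A morphism of perfect complexes which is zero on $V$ factors through an object of $D_{\operatorname{perf},W}(X)$.
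\item If a morphism $\gamma$ of perfect complexes vanishes at every point of $W$ and $T\in D_{\operatorname{perf},W}(X)$, then $1_T\otimes\gamma^{\otimes N}=0$ for $N\gg0$.
\item If $X$ is Noetherian, every object of $D_{\operatorname{perf},W}(X)$ is the pushforward of a bounded complex of coherent sheaves on a closed subscheme with underlying set $W$.
\item (Deligne's formula.) Let $t$ be a section of a line bundle on $X$, and let $u$ be a section over $X_t$ of another line bundle on $X$. For $N\gg0$, the section $t^Nu$ has an extension to $X$ which vanishes outside $X_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) see \cite[Theorem 3.1.1]{BV}, \cite[Lemma 2.2]{Nee} and \cite[Theorem 6.8]{Rou}. For (ii) and (vii) see \cite[Section 2.1 and Lemma 2.6]{IO}. Part (iv) is \cite[Proposition 5.2.4]{TT}, part (v) is \cite[Theorem 3.8]{Tho}, and part (vi) follows from the Artin--Rees lemma, see \cite[Lemma 7.40]{Rou}. In (iii), $T$ exists and generates $D_{\operatorname{perf},W}(X)$ as a thick tensor ideal \cite[Lemma 3.4 and Theorem 3.15]{Tho}. So the cone of $K\to j_*j^*K$ is right orthogonal to $D_{\operatorname{perf},W}(X)$, and it vanishes by (i).
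\end{proof}

\subsection{Betti strata}

Near a point $x$, a perfect complex $P$ is represented by a bounded complex of finite free modules whose differential vanishes at $x$. Its total rank is $\beta_P(x)$. The sets $\{\beta_P\geq b\}$ are locally defined by finitely many minors, so they are closed with quasi-compact complement. If $\beta_P$ is constant, the differential of such a representative has nilpotent entries, and we call any representative with this property \emph{minimal}. On a reduced scheme a minimal representative has zero differential. Thus $\HH^*$ is a vector bundle on each Betti stratum, and there its formation commutes with pullbacks, duals and tensor products.

The next lemma replaces the Koszul complex of a section. The symmetrizers in its proof are those used by J.~Smith in stable homotopy theory \cite[Appendix C]{Rav}.

\begin{lemma}\label{lemma-jump}
For $P\in\Dperf(X)$ and $b\geq1$, the set $\{\beta_P\geq b\}$ is the support of an object of $\langle P\rangle_\otimes$.
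\end{lemma}

\begin{proof}
Fix a prime $p$, put $m=pb$, and let $\mu$ be the partition with parts $\mu_i=(p-1)(m+1-i)$ for $1\leq i\leq m$. The box in row $i$ and column $(p-1)(u-1)+v$, where $1\leq v\leq p-1$, has hook length $p(m+2-i-u)-v$. So the product $h_p$ of the hook lengths is prime to $p$. Let $n=|\mu|$ and let $c\in\ZZ[S_n]$ be a Young symmetrizer of shape $\mu$, so that $c^2=h_pc$. Let $T_p\in\langle P\rangle_\otimes$ be the cone of $h_p-c$ acting on the $n$th tensor power of $(P\oplus P[1])^{\oplus(p-1)}$.

Let $x\in X$ and $e=(p-1)\beta_P(x)$. Let $\ZZ^{e|e}$ be the free $\ZZ/2$-graded group with $e$ even and $e$ odd generators, and let $S_n$ act on $\Lambda=(\ZZ^{e|e})^{\otimes n}$ with Koszul signs. Then $x\in\Supp T_p$ if and only if $h_p-c$ is not invertible on $\Lambda\otimes k(x)$. By the hook theorem \cite[Theorem 3.20]{BR}, $c$ is non-zero on $\Lambda\otimes\mathbb Q$ if and only if $\mu_{e+1}\leq e$. This inequality says $(p-1)m\leq pe$, that is, $\beta_P(x)\geq b$.

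If it holds, then $(h_p-c)c=0$ shows that $h_p-c$ has determinant zero on $\Lambda$, so $x\in\Supp T_p$. If it fails, then $c=0$ on $\Lambda$, and $x\in\Supp T_p$ only when $h_p=0$ in $k(x)$. Since $p\nmid h_p$ for every $p$, finitely many of the $h_p$ generate the unit ideal. The tensor product of the corresponding $T_p$ has the required support.
\end{proof}

\subsection{\texorpdfstring{$\otimes$}{Tensor}-big vector bundles}

We translate bigness on the flag bundle into a statement about tensor powers. The translation goes through the frame bundle, as in the work of Totaro \cite{Tot} and Gross \cite{Gro} on the resolution property.

\begin{lemma}\label{lemma-big}
For a vector bundle $\EE$ of rank $r$ on an integral scheme $Z$, the following are equivalent.
\begin{enumerate}
\item $\EE$ is $\otimes$-big.
\item For every non-empty open $U\subset Z$, there are $a,c\geq0$ and a non-zero map $s:\EE^{\otimes a}\to\EE^{\otimes c}$ which vanishes at every point outside $U$.
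\item Such a map exists for some affine open $U\subset Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\pi:F=\Fl(\EE)\to Z$.

(i) $\implies$ (ii). Choose a section $t$ of some $\LL_\lambda$ with $F_t$ non-empty and affine. By Deligne's formula we can replace $F_t$ by any non-empty principal open subset, so we may assume $F_t\subset\pi^{-1}(U)$.

Put $\GG=\EE^{\oplus r}$. The $Z$-scheme $\mathbb V=\Spec_Z\Sym\GG$ parametrizes maps $\EE\to\OO^{\oplus r}$, and their determinant is a section $\delta$ of $(\det\EE)^{-1}$ on $\mathbb V$. The frame bundle $\mathbb V_\delta$ surjects onto $F$, and each $\LL_i$ becomes trivial on it. So $t$ gives a non-zero function $f$ on $\mathbb V_\delta$ which vanishes over $Z\setminus U$. For $m\gg0$, the section $\delta^mf$ has an extension to $\mathbb V$ which vanishes at every point over $Z\setminus U$. The fibres of $\mathbb V$ are reduced, so a homogeneous component of this extension is a non-zero section of
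\[
\Sym^n\GG\otimes(\det\EE)^{\otimes-m}
\]
vanishing outside $U$. Antisymmetrization embeds $(\det\EE)^{-1}$ in $(\EE^\vee)^{\otimes r}$. It is therefore enough to find a generically injective map
\[
\Sym^n\GG\longrightarrow\sHom(\GG^{\otimes a},\GG^{\otimes c})
\]
for some $a,c$: we can then expand $\GG=\EE^{\oplus r}$ and take a non-zero component of the image of our section.

If $n=0$ or $k(Z)$ has characteristic zero, use symmetrization $\Sym^n\GG\to\GG^{\otimes n}$. In characteristic $p$, choose a power $q>n$ of $p$, and let $\mathscr B$ be the quotient of $\Sym\GG$ by the $q$th powers of the local sections of $\GG$. Locally $\mathscr B=\OO[y_1,\dots,y_{r^2}]/(y_1^q,\dots,y_{r^2}^q)$. With $N=(q-1)r^2$ we have $\mathscr B_n=\Sym^n\GG$ and $\mathscr B_N\cong(\det\GG)^{\otimes(q-1)}\subset\GG^{\otimes N}$. The pairing $\mathscr B_n\otimes\mathscr B_{N-n}\to\mathscr B_N$ is perfect, and $\mathscr B_{N-n}$ is a quotient of $\GG^{\otimes(N-n)}$. This gives the required map, with $a=N-n$ and $c=N$.

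(ii) $\implies$ (iii) is clear.

(iii) $\implies$ (i). The bundle $\pi^*\sHom(\EE^{\otimes a},\EE^{\otimes c})$ has a filtration by subbundles with quotients of the form $\LL_\lambda$. The first step containing $\pi^*s$ gives a non-zero section $t$ of some $\LL_\lambda$ with $F_t\subset\pi^{-1}(U)$. Some $\LL_\mu$ is $\pi$-ample, hence ample on $F_t$. So a power of $\LL_\mu$ has a section $u$ on $F_t$ with non-empty affine non-vanishing locus. Now apply Deligne's formula to $t$ and $u$.
\end{proof}

\begin{remark}\label{remark-big}
By the lemma, a $\otimes$-big bundle stays $\otimes$-big on any non-empty quasi-compact open subset, and a bundle with a $\otimes$-big direct summand is $\otimes$-big. If $\OO_Z$ is big, then (ii) holds for every $\EE$ with $a=c=0$.
\end{remark}

\begin{definition}
Let $P\in\Dperf(X)$ and $x\in X$. Let $Z(x)$ be the closure of $x$ in its Betti stratum, with the reduced structure. We say that $P$ is \emph{big at $x$} if $\HH^*(P|_{Z(x)})$ is $\otimes$-big.
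\end{definition}

\section{Main result}

\begin{theorem}\label{thm-main}
Let $P$ be a perfect complex on $X$ satisfying $(\dagger)$. The following are equivalent.
\begin{enumerate}
\item $P$ is $\otimes$-generating.
\item $P\oplus P^\vee$ is $\otimes$-generating.
\item $P$ is big at every point of $X$.
\end{enumerate}
Moreover, $\langle P^{\otimes n}:n\geq1\rangle=D_{\operatorname{perf},\Supp P}(X)$ if and only if $P$ is big at every point of $\Supp P$. In both statements, generation implies bigness even without $(\dagger)$.
\end{theorem}

The implication (i) $\implies$ (ii) is trivial. Below, the ``if'' direction is the assertion that bigness implies generation.

\subsection{Proof of the ``if'' direction}

Call a point $x$ \emph{good} if $P$ is big at $x$ and at least one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\OO_{Z(x)}$ is big;
\item $k(x)$ has positive characteristic;
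\item $P_x$ is quasi-isomorphic to a finite direct sum of two-term complexes of finite free modules.
\end{enumerate}
Closed points satisfy (a), so under ($\dagger$) every point at which $P$ is big is good. By Remark \ref{remark-big}, a good point stays good in any closed or quasi-compact open subscheme containing it.

The first lemma is a version of \cite[Lemmas 3.5 and 3.6]{IO}.

\begin{lemma}\label{lemma-devissage}
Let $X$ be Noetherian, let $T$ be a perfect complex with support $W$, and let $j:X\setminus W\to X$ be the inclusion. Assume $P$ is $\otimes$-generating on every closed subscheme with underlying set $W$.
\begin{enumerate}
\item If $K\in\Dqc(X)$ and $\RHom(P^{\otimes n}\otimes T,K)=0$ for all $n\geq0$, then $K\cong j_*j^*K$.
\item If $T\in\langle P\rangle_\otimes$ and $j^*P$ is $\otimes$-generating, then $P$ is $\otimes$-generating.
\end{enumerate}
\end{lemma}

\begin{proof}
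By Lemma \ref{lemma-facts}(vi), $T^\vee=i_*L$ for a closed subscheme $i:Y\to X$ with underlying set $W$. Then $T^\vee\otimes K=i_*(L\otimes i^*K)$. By adjunction, $L\otimes i^*K$ is right orthogonal to all powers of $P|_Y$, so it is zero. Now (i) follows from Lemma \ref{lemma-facts}(iii). In (ii), any $K$ right orthogonal to $\langle P\rangle_\otimes$ satisfies the hypothesis of (i). By adjunction $j^*K=0$, so $K=0$.
\end{proof}

Next we turn the tensor powers of an arbitrary element into cycles, while changing only a bounded number of factors.

\begin{lemma}\label{lemma-cycles}
Let $P$ be a bounded complex of finite free modules over a ring $A$. Assume that $q=0$ in $A$ for some integer $q\geq1$, or that $P$ is a direct sum of two-term complexes of finite free modules. Let $s$ be a homogeneous element of the complex $Q=\Hom(P^{\otimes a},P^{\otimes c})$. Then there are $m,D\geq0$ and homogeneous cycles $\alpha_n\in Q^{\otimes n}\otimes P^{\otimes m}$, for $n\geq1$, with the following properties.
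\begin{enumerate}
\item Contracting $\alpha_n$ with a suitable linear form on $P^{\otimes m}$ gives $\pm s^{\otimes n}$.
\item $\alpha_n$ is a $\ZZ$-linear combination of tensors $s_1\otimes\dots\otimes s_n\otimes u$ in which at most $D$ of the $s_i$ differ from $s$. The $s_i$ and $u$ belong to finite sets independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homogeneous basis $e_1,\dots,e_b$ of $P$, compatible in the second case with the decomposition. In the first case, let $I$ be the set of pairs $(i,j)$ with $|e_i|>|e_j|$. In the second, require in addition that $e_i$ and $e_j$ lie in the same summand. In both cases $I$ is a transitive relation and $de_j=\sum_{(i,j)\in I}d_{ij}e_i$.

Introduce variables $x_{ij}$ of degree $|e_j|-|e_i|<0$ for $(i,j)\in I$. Let $R$ be the $A$-algebra which is polynomial on the even variables and exterior on the odd ones. In the second case all variables are odd. Define an $A$-linear derivation $\partial$ of $R$ of degree one, and elements of $P\otimes R$, by
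\[
\partial x_{ij}=-(-1)^{|e_i|}\Bigl(d_{ij}+\sum_{(i,k),(k,j)\in I}d_{ik}x_{kj}\Bigr),
\qquad
g(e_j)=e_j\otimes1+\sum_{(i,j)\in I}e_i\otimes x_{ij}.
\]
By transitivity of $I$, the operator $d\otimes1+1\otimes\partial$ kills every $g(e_j)$. Its square is $1\otimes\partial^2$, so $\partial^2x_{ij}=0$ and hence $\partial^2=0$. Thus $R$ is a graded-commutative dg algebra, and the $g(e_j)$ form an $R$-basis of $P\otimes R$ consisting of cycles. Passing to duals and tensor products over $R$, we obtain cycles $g(v)$ in $Q\otimes R$ for $v\in Q$, and in $P^{\otimes m}\otimes R$ for $v\in P^{\otimes m}$. They satisfy $g(v)\equiv v\otimes1$ modulo $R^{<0}$.

Consider the monomial
\[
\xi=\prod_{x_{ij}\text{ odd}}x_{ij}\prod_{x_{ij}\text{ even}}x_{ij}^{q-1}=x_{i_1j_1}\cdots x_{i_mj_m}.
\]
Let $-D$ be its degree, and let $\tau:R\to A$ extract the coefficient of $\xi$. We claim $\tau\partial=0$. Indeed, $\partial f=\sum(\partial x_{ij})\,\partial f/\partial x_{ij}$, and $\partial x_{ij}$ does not involve $x_{ij}$. If $x_{ij}$ is odd, then $\partial f/\partial x_{ij}$ does not involve $x_{ij}$ either. If it is even, the coefficient of $x_{ij}^{q-1}$ in $\partial f/\partial x_{ij}$ is a multiple of $q$. This proves the claim, so $1\otimes\tau$ sends cycles to cycles.

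Put $u_0=e_{j_1}\otimes\dots\otimes e_{j_m}$ and
\[
\alpha_n=(1\otimes\tau)\bigl(g(s)^{\otimes n}\otimes g(u_0)\bigr),
\]
where the inner tensor products are over $R$. The coefficient of $e_{i_1}\otimes\dots\otimes e_{i_m}$ in $g(u_0)$ is $\pm\xi$, and $\tau(\xi R^{<0})=0$. This gives (i). For (ii), write $g(s)$ as $s\otimes1$ plus finitely many terms, each an element of $Q$ times a monomial of negative degree, and expand. A product containing more than $D$ such monomials is killed by $\tau$.
\end{proof}

\begin{prop}\label{prop-key}
Let $X$ be Noetherian and assume $\beta_P$ is constant. Let $\eta$ be the generic point of an irreducible component, and assume $\eta$ is good. Then there are an affine open $U\subset X$ and a morphism $\varphi:P^{\otimes a}\to P^{\otimes c}[i]$, for some $a,c\geq0$ and $i\in\ZZ$, which is non-zero at $\eta$ and vanishes at every point outside $U$.
\end{prop}

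\begin{proof}
Step 1: A class on $U$.

Put $Z=Z(\eta)$, the reduced component. Choose a finite affine open cover $X=\bigcup V_l$ and a minimal representative of $P$ on each $V_l$. Choose an irreducible affine open $U=\Spec A$ containing $\eta$, and contained in every $V_l$ which contains $\eta$. It is disjoint from the other $V_l$. In case (b), some positive integer is zero in $A$. In case (c), we remove acyclic summands from the two-term complexes at $\eta$ and shrink $U$, so that $P|_U$ has a minimal representative which is a sum of two-term complexes. A homotopy equivalence between minimal complexes over $A$ is an isomorphism modulo the nilradical, hence an isomorphism. We may therefore identify all our minimal representatives on $U$.

By Lemma \ref{lemma-big}, for some $Q=\sHom(P^{\otimes a},P^{\otimes c})$ there is a non-zero homogeneous section $\bar s$ of $\HH^*(Q|_Z)$ vanishing outside $U$. Lift $\bar s|_{U_{red}}$ to a homogeneous element $s$ of the complex representing $Q|_U$. In cases (b) and (c), let $\alpha_n$ be the cycles of Lemma \ref{lemma-cycles}. In case (a) we can take $Q=\OO_X$ and $\alpha_n=s^n$, which has the same properties with $m=D=0$. Since all differentials vanish at $\eta$, property (i) shows that the class of $\alpha_n$ is non-zero at $\eta$.

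Let $G$ be perfect and $\alpha\in H^i(U,G)$. An \emph{admissible extension} of $\alpha$ to an open $V$ is a class in $H^i(V,G)$ which agrees with $\alpha$ on $U\cap V$ and vanishes at all points of $V\setminus U$. If $\alpha$ has one, so do its tensor powers. It suffices to show that some $\alpha_n^{\otimes k}$ has an admissible extension to $X$, since such an extension is a morphism from a tensor power of $P$ to a shift of another.

Step 2: Extension to the charts.

If $V_l$ is disjoint from $U$, take the zero class. Otherwise, write $V_l=\Spec B$ and let $J\subset B$ be the radical ideal of $V_l\setminus U$. Each element of the kernel or cokernel of $B\to A$ is killed by a power of $J$. Let $f_1,\dots,f_r\in A$ be the coordinates of $s$ in a basis coming from $V_l$.

Claim: For any finite set $\Gamma\subset A$, the product of an element of $\Gamma$ with a monomial of sufficiently large degree in the $f_i$ lies in the image of $J$.

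The reduction of $f_i$ extends to a function on $Z\cap V_l$ vanishing outside $U$, namely a coordinate of $\bar s$. A power of this function lifts to $J$. So there is $N$ with $f_i^N=h_i+\epsilon_i$, where $h_i$ is in the image of $J$ and $\epsilon_i$ is nilpotent. A monomial of large degree in the $f_i$ is thus a sum of terms, each the product of a monomial of large degree in the $h_i$ and an element of a fixed finite set. Every element of $A$ is multiplied into the image of $J$ by a large power of $J$, so the claim follows.

By the claim and property (ii), for $n\gg0$ the cycle $\alpha_n$ lifts to a homogeneous element $\alpha'$ over $B$ with all coordinates in $J$. The coordinates of $d\alpha'$ map to zero in $A$, so they are killed by a power of $J$. By the Leibniz rule, $\alpha'^{\otimes k}$ is a cycle for $k\gg0$. Its class is an admissible extension of $\alpha_n^{\otimes k}$. We choose $n$ and $k$ which work for all $l$.

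Step 3: Gluing.

Let $V,V'$ be unions of some of the $V_l$, and suppose $\alpha$ has admissible extensions $\gamma$ to $V$ and $\gamma'$ to $V'$. After a shift we may assume these classes have degree zero. On $V\cap V'$, the difference $\delta=\gamma-\gamma'$ is zero over $U$. By Lemma \ref{lemma-facts}(iv) it factors through a perfect complex supported outside $U$. So by Lemma \ref{lemma-facts}(v) there is $N$ with $\delta\otimes\gamma^{\otimes N}=\delta\otimes\gamma'^{\otimes N}=0$. Hence, on $V\cap V'$,
\[
\gamma^{\otimes2N}-\gamma'^{\otimes2N}=\sum_{l=0}^{2N-1}\gamma^{\otimes l}\otimes\delta\otimes\gamma'^{\otimes(2N-1-l)}=0.
\]
By Mayer--Vietoris, the two powers come from a class on $V\cup V'$. It is an admissible extension of $\alpha^{\otimes2N}$, because each of $V,V'$ either contains $U$ or is disjoint from it. Induction on the number of charts finishes the proof.
\end{proof}

\begin{prop}\label{prop-noetherian}
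If $X$ is Noetherian and every point is good, then $P$ is $\otimes$-generating.
\end{prop}

\begin{proof}
By Noetherian induction, we may assume that $X\neq\emptyset$ and that $P$ is $\otimes$-generating on every closed subscheme supported on a proper closed subset. Let $b$ be the minimum of $\beta_P$. By Lemmas \ref{lemma-jump} and \ref{lemma-devissage}(ii), it suffices to treat the open subscheme $\{\beta_P=b\}$. This subscheme inherits the inductive hypothesis, because each of its closed subschemes is open in its scheme-theoretic closure in $X$. So we may assume $\beta_P=b$ everywhere.

Let $\varphi$ and $U$ be as in Proposition \ref{prop-key}, and let $G\in\langle P\rangle_\otimes$ be the cone of $\varphi$. Then
\[
\beta_G(x)=b^a+b^c-2\operatorname{rank}H^*(\varphi(x)),
\]
where $0^0=1$. By Lemma \ref{lemma-jump} applied to $G$, the set $W=\{x:\varphi(x)=0\}$ is the support of an object of $\langle P\rangle_\otimes$. It is a proper closed subset, and its complement lies in $U$, so is quasi-affine. Apply Lemma \ref{lemma-devissage}(ii) once more.
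\end{proof}

For general $X$, write $X=\lim X_\iota$ with affine transition maps and each $X_\iota$ of finite type over $\ZZ$. We may assume that $P$ is pulled back from a compatible system of perfect complexes $P_\iota$; see \cite[Theorem C.9 and Proposition 3.20]{TT}.

\begin{lemma}\label{lemma-spread}
Suppose $P$ is big at $x$. Then there are an index $\iota$ and a locally closed subset $\Omega\subset X_\iota$ containing the image of $x$ such that $P$, and every $P_\kappa$ with $\kappa\geq\iota$, is big at all points lying over $\Omega$. If $x$ is good, we can arrange that all these points are good.
\end{lemma}

\begin{proof}
Let $x_\iota$ be the image of $x$ and let $b=\beta_P(x)$. The scheme $Z(x)$ is the reduced closure of $x$ in the open set $\{\beta_P\leq b\}$, whose formation commutes with pullback. Hence $Z(x)=\lim Z(x_\iota)$, with affine transition maps. Choose $U$ and $s$ on $Z(x)$ as in Lemma \ref{lemma-big}(iii), taking $s$ to be a function in case (a). By \cite[\S8]{EGA}, they descend to an affine open $U_\iota\subset Z(x_\iota)$ and a map $s_\iota$ vanishing outside $U_\iota$. Let $\Omega$ be the non-vanishing locus of $s_\iota$.

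If $y$ lies over $\Omega$, then $Z(y)\to Z(x_\iota)$ is affine and the pullback of $s_\iota$ is non-zero. So Lemma \ref{lemma-big}(iii) holds on $Z(y)$. Conditions (a) and (b) pass from $x$ to $y$ by construction. In case (c), enlarge $\iota$ so that the decomposition of $P_x$ is defined near $x_\iota$, and shrink $\Omega$ accordingly.
\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem \ref{thm-main}]
Let $W$ be $X$ or $\Supp P$, according to the statement being proved, and define $W_\kappa\subset X_\kappa$ likewise. All points of $W$ are good. Since $W$ is compact in the constructible topology, it is covered by the preimages of finitely many of the sets $\Omega$ of Lemma \ref{lemma-spread}. The same then holds for some $W_\kappa$ by \cite[8.3.4]{EGA}. So all points of $W_\kappa$ are good.

If $W=X$, then $P_\kappa$ is $\otimes$-generating by Proposition \ref{prop-noetherian}. If $W=\Supp P$, apply that proposition to the closed subschemes supported on $W_\kappa$. Lemma \ref{lemma-devissage}(i) with $T=P_\kappa$ then shows that the positive powers of $P_\kappa$ have zero right orthogonal in $D_{\operatorname{QCoh},W_\kappa}(X_\kappa)$. In both cases we conclude by adjunction, because pushforward along the affine morphism $X\to X_\kappa$ is conservative and sends objects supported on $W$ to objects supported on $W_\kappa$.
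\end{proof}

\subsection{Proof of the ``only if'' direction}

The following is a triangulated form of \cite[Lemma 3.8]{IO}, which we will use again in Section \ref{section-examples}. The argument is familiar from the theory of simple-minded collections, see \cite{KY}.

\begin{lemma}\label{lemma-sort}
Let $S$ be a set of objects of a triangulated category $\mathscr D$. Assume that for $G,G'\in S$ we have $\Hom(G,G'[r])=0$ for $r<0$, and that every non-zero map $G\to G'$ is an isomorphism. Let $h:\mathscr D\to\operatorname{QCoh}(Y)$ be a cohomological functor such that for $G\in S$ the sheaf $h(G)$ is a vector bundle and $h(G[r])=0$ for $r\neq0$. Then $h(K)$ is a vector bundle for every $K\in\langle S\rangle$.
\end{lemma}

\begin{proof}
Direct summands of vector bundles are vector bundles. So we may assume that $K$ is an iterated extension of objects $G_1[n_1],\dots,G_l[n_l]$, in this order, with $G_i\in S$. If $n_i<n_{i+1}$, the connecting map $G_{i+1}[n_{i+1}]\to G_i[n_i+1]$ is zero or an isomorphism. By the octahedral axiom we can then interchange these two factors or cancel them. After finitely many such steps, $n_1\geq\dots\geq n_l$.

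Consider the triangle $G_1[n_1]\to K\to K'$. We have $h(K'[r])=0$ for $r<-n_1$, while $h(G_1[n_1+r+1])=0$ unless $r=-n_1-1$. So all connecting maps in the long exact sequence vanish. By induction on $l$, every $h(K[r])$ is an extension of vector bundles.
\end{proof}

\begin{prop}\label{prop-lines}
Let $F$ be an integral scheme. If a subgroup $\Lambda\subset\operatorname{Pic}(F)$ classically generates $\Dperf(F)$, then it contains a big line bundle.
\end{prop}

\begin{proof}
The opens $F_t$, for $t$ a non-zero section of a member of $\Lambda$, form a filtered system with affine transition maps. Their limit $Y$ is integral, is affine over $F$, and contains the generic point. By Deligne's formula, a non-zero section over $Y$ of a member of $\Lambda$ is a ratio of two non-zero sections over $F$. So it vanishes nowhere on $Y$. Thus $\Lambda|_Y$ satisfies the hypotheses of Lemma \ref{lemma-sort} with $h=\HH^0$. It classically generates $\Dperf(Y)$, so every perfect complex on $Y$ has locally free cohomology sheaves.

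Let $U\subset F$ be a non-empty affine open, and let $T$ be a perfect complex with support $F\setminus U$. Then $T|_Y$ vanishes generically, so it is zero. Hence $Y\subset U$, and by quasi-compactness $F_t\subset U$ for some $t$. This $F_t$ is affine.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction of Theorem \ref{thm-main}]
Assume that $P\oplus P^\vee$ is $\otimes$-generating and $x\in X$, or that the positive powers of $P$ classically generate $D_{\operatorname{perf},\Supp P}(X)$ and $x\in\Supp P$. Put $Z=Z(x)$ and $\EE=\HH^*(P|_Z)$. The morphism $Z\to X$ is quasi-affine, and in the second case its image lies in $\Supp P$. By adjunction, $(P\oplus P^\vee)|_Z$ is $\otimes$-generating. It lies in $\langle\EE\oplus\EE^\vee\rangle$, so $\EE\oplus\EE^\vee$ is $\otimes$-generating too.

Let $\pi:F=\Fl(\EE)\to Z$ and $0\neq K\in\Dqc(F)$. Some $\LL_\mu$ is $\pi$-ample. Lemma \ref{lemma-facts}(ii), applied over an affine open of $Z$, gives $\pi_*(K\otimes\LL_\mu^{\otimes-n})\neq0$ for some $n$. Hence
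\[
\RHom\bigl(\pi^*(\EE\oplus\EE^\vee)^{\otimes m}\otimes\LL_\mu^{\otimes n},K\bigr)\neq0
\]
for some $m$. The first argument is filtered by line bundles $\LL_\lambda$. So the $\LL_\lambda$ classically generate $\Dperf(F)$, and one of them is big by Proposition \ref{prop-lines}.
\end{proof}

\subsection{Some consequences}

\begin{proof}[Proof of Corollary \ref{cor-intro}]
Part (i) is contained in Theorem \ref{thm-main}. In (ii), one direction is Lemma \ref{lemma-facts}(ii). For the other, let $x\in X$ and choose $y\in Y$ over it. Then $f^*P$ is big at $y$. The morphism $Z(y)\to Z(x)$ is finite and surjective, and so is the induced morphism of flag bundles. Bigness of line bundles descends along finite surjective morphisms of Noetherian integral schemes \cite[Proposition 2.16]{IO}. So $P$ is big at $x$, and Theorem \ref{thm-main} applies.
\end{proof}

In particular, under ($\dagger$), $\otimes$-generation on a Noetherian scheme can be checked on the reduced irreducible components.

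\section{Separation of points}\label{section-sw}

We now prove Theorem \ref{thm-sw}. For subcategories closed under duals, it is related to Sanders's theorem \cite{San} that fully faithful geometric functors induce quotient maps of Balmer spectra. Our proof does not need duals.

\begin{proof}[Proof of Theorem \ref{thm-sw}]
If $y\in\overline{\{x\}}$ and $y\neq x$, some quasi-compact open contains $x$ but not $y$. So the condition is necessary by Lemma \ref{lemma-facts}(iii).

Conversely, assume the condition. Call a set $W\setminus W'$, where $W$ and $W'$ are supports of objects of $\TT$, a \emph{piece}. Pieces are constructible and closed under finite intersections. Call a piece \emph{small} if there are finitely many quasi-affine opens $U_i\subset X$ such that each point of the piece lies in exactly one $U_i$.

Claim: Every point $x$ lies in a small piece.

Let $\Phi$ be the intersection of the pieces containing $x$. It is closed in the constructible topology, so it is a spectral space. By Lemma \ref{lemma-jump}, each $\beta_G$ with $G\in\TT$ is constant on $\Phi$. So $\Phi$ has no non-trivial specializations, and is therefore profinite. Partition it into finitely many open and closed subsets, each contained in an affine open of $X$. These subsets have the form $\Phi\cap U_i$ with $U_i$ a quasi-affine open. The set of points lying in exactly one $U_i$ is constructible and contains $\Phi$. By compactness it contains a piece containing $x$, which proves the claim.

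By compactness again, $X$ is covered by finitely many small pieces. Let $T_1,\dots,T_N\in\TT$ be the objects used to define them. Suppose $K\neq0$ is right orthogonal to $\TT$. Choose a maximal $J\subset\{1,\dots,N\}$ such that
\[
K'=K\otimes\bigotimes_{l\in J}T_l^\vee\neq0.
\]
Then $K'$ is right orthogonal to $\TT$ and is supported on $W=\bigcap_{l\in J}\Supp T_l$. Let $j:V\to X$ be the complement of $W'=\bigcup_{l\notin J}\Supp T_l$. By maximality and Lemma \ref{lemma-facts}(iii), $K'\cong j_*j^*K'$.

All points of $W\setminus W'$ lie in the same sets $\Supp T_l$. So $W\setminus W'$ is contained in one of our small pieces; let $U_i$ be the corresponding opens. Now $V$ is covered by $V\setminus W$ and the $V\cap U_i$, and $K'$ vanishes on the first of these and on all pairwise intersections. Hence
\[
0=R\Gamma(X,K')=R\Gamma(V,K')=\bigoplus_iR\Gamma(V\cap U_i,K').
\]
Each $V\cap U_i$ is quasi-affine, so $j^*K'=0$. Thus $K'=0$, a contradiction.
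\end{proof}

\section{Examples}\label{section-examples}

\subsection{Vector bundles on curves}

\begin{prop}
Let $\EE$ be a vector bundle on an integral projective curve over an algebraically closed field. Then $\EE$ is $\otimes$-generating if and only if $\EE$ and $\EE^\vee$ are not both nef.
\end{prop}

\begin{proof}
By Corollary \ref{cor-intro} we may pass to any smooth finite cover. If $\EE$ and $\EE^\vee$ are nef, so is the dual of each $\sHom(\EE^{\otimes a},\EE^{\otimes c})$, since tensor products of nef bundles are nef \cite{Bar}. Its non-zero sections then vanish nowhere, and $\EE$ is not $\otimes$-big by Lemma \ref{lemma-big}. Otherwise, on a suitable cover, $\EE$ or $\EE^\vee$ has a line subbundle of positive degree. A non-zero section of a large power of this subbundle verifies Lemma \ref{lemma-big}(iii). Apply Theorem \ref{thm-bundles}.
\end{proof}

\subsection{A three-term complex in characteristic zero}

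In this subsection $k$ is an algebraically closed field of characteristic zero.

\begin{construction}\label{construction}
Let $C$ be a smooth projective connected curve over $k$, and let $\MM$ be a line bundle of positive degree on $C$. Let
\[
\rho:X=\operatorname{Proj}_C\Sym(\MM^{\oplus4}\oplus\OO_C)\to C,\qquad\NN=\rho^*\MM\otimes\OO(-1).
\]
The tautological quotient gives maps $x,y,z,w:\NN\to\OO_X$ and a section $t$ of $\OO(1)$. The equations $x=y=z=w=0$ define a section of $\rho$, which we identify with $C$. Consider the complex
\[
P_0=\Bigl(\NN^{\otimes2}\xrightarrow{\ (x^2,\;xy,\;z^2,\;zw)^{T}\ }\OO_X^{\oplus4}\xrightarrow{\ (y^2,\;-xy,\;w^2,\;-zw)\ }\NN^{\otimes-2}\Bigr)
\]
in degrees $-1,0,1$, and put $P=P_0\oplus\OO(1)\oplus\OO_X$.
\end{construction}

Let $\xi\in X\setminus C$, say with $x(\xi)\neq0$. Choose $n>0$ and $\sigma\in H^0(C,\MM^{\otimes n})$ non-zero at $\rho(\xi)$. The non-vanishing locus of $\sigma x^n\in H^0(X,\OO(n))$ is an affine neighbourhood of $\xi$. Hence $\OO(1)$ is ample on $X\setminus C$, and $P$ is big at $\xi$. The curve $C$ is the locus where $\beta_P$ is maximal, and $\HH^*(P|_C)$ has the ample summand $\MM^{\otimes2}$. So $P$ is big at every point of $X$.

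\begin{theorem}\label{thm-example}
If $H^0(C,\MM)\neq0$, then $P$ is $\otimes$-generating. If $H^0(C,\MM)=0$, then $P\oplus P^\vee$ is not $\otimes$-generating.
\end{theorem}

The obstruction in the second case is an action of $\mathfrak{sl}_2$, modelled on Hitchin's stable Higgs bundle $\omega_C^{1/2}\oplus\omega_C^{-1/2}$ \cite{Hit}, whose underlying vector bundle is unstable.

\begin{proof}
Case 1: There is a non-zero $\sigma\in H^0(C,\MM)$.

We apply Theorem \ref{thm-sw} to $\langle P\rangle_\otimes$. Let $\xi'\neq\xi$ be a specialization of $\xi$. If $\xi\notin C$, the affine neighbourhood above and Deligne's formula give a section of some $\OO(n)$, $n>0$, which vanishes at $\xi'$ but not at $\xi$. Its cone separates the two points.

It remains to treat the generic point $\xi$ of $C$ and a closed point $\xi'\in C$. Let $T$ be the Koszul complex of $(\sigma x,\sigma y,\sigma z,\sigma w):\OO(-1)^{\oplus4}\to\OO_X$. Then $T\otimes\OO(4)\in\langle P\rangle_\otimes$. The Koszul complex of $(x,y,z,w)$ resolves $\OO_C$. Multiplication in degree $-i$ by $\sigma^i$ and by $\sigma^{4-i}$ gives morphisms
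\[
T\to\OO_C\qquad\text{and}\qquad\OO_C\otimes\rho^*\MM^{\otimes-4}\to T,
\]
both isomorphisms near $\xi$. For $n\gg0$, choose a non-zero $s\in H^0(C,\MM^{\otimes(2n-4)})$ vanishing at $\xi'$. Since $\MM^{\otimes2n}[n]$ is a direct summand of $P_0^{\otimes n}|_C$, we get a composite
\[
\varphi:T\to\OO_C\xrightarrow{\ s\ }\OO_C\otimes\rho^*\MM^{\otimes-4}\otimes P_0^{\otimes n}[-n]\to T\otimes P_0^{\otimes n}[-n].
\]
Near $\xi$ it is a split monomorphism, and near $\xi'$ it is divisible by a function vanishing at $\xi'$. So $\varphi(\xi)\neq0$ and $\varphi(\xi')=0$. The functions $\beta_T$ and $\beta_{P_0}$ are constant on $C$. Hence the cone of $\varphi\otimes\OO(4)$ separates $\xi$ from $\xi'$.

\medskip
Case 2: $H^0(C,\MM)=0$.

It suffices to prove non-generation on the open subscheme
\[
X_t=\Spec_C\mathscr A,\qquad\mathscr A=\bigoplus_{j\geq0}\MM^{\otimes j}\otimes k[x,y,z,w]_j,
\]
where $\OO(1)$ is trivial. We call $j$ the weight. Let $\mathscr D=\Dqc([X_t/\mathbb G_m])$ be the derived category of graded quasi-coherent $\mathscr A$-modules, with twists $G\{\nu\}_\mu=G_{\mu+\nu}$.

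Let $\mathscr R$ be the following category. An object is a finite-dimensional graded vector space $V$ with operators $d_m$ of degree one, indexed by $m\in\{x^2,xy,y^2,z^2,zw,w^2\}$, such that:
\begin{itemize}
\item $d=\sum_m m\,d_m$ has square zero on $V\otimes k[x,y,z,w]$;
\item the graded commutators $[d_{x^2},d_{y^2}]$ and $[d_{z^2},d_{w^2}]$ are the same operator $\ell$;
\item $\ell^i:V^{-i}\to V^i$ is an isomorphism for all $i\geq0$.
\end{itemize}
Morphisms are linear maps of degree zero commuting with all $d_m$. The last condition says that the degree operator and $\ell$ extend, necessarily uniquely, to an action of $\mathfrak{sl}_2$, and morphisms respect this action. Since $k$ has characteristic zero, $\mathscr R$ is therefore an abelian category of finite length, closed under tensor products and duals.

For $V\in\mathscr R$, let $Q_V\in\mathscr D$ be the complex with terms $Q_V^i=V^i\otimes\MM^{\otimes-2i}\otimes\mathscr A\{2i\}$ and differential $d$. This construction is exact and compatible with tensor products and duals. We have $P_0|_{X_t}=Q_V$ for $V=k\oplus k^4\oplus k$, where both commutators are the identity $V^{-1}=k\to k=V^1$. So every tensor power of $(P\oplus P^\vee)|_{X_t}$ is some $Q_V$.

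Claim: Let $2n+\nu\leq1$. Then $\Hom_{\mathscr D}(Q_{V_1},Q_{V_2}\{\nu\}[n])$ equals $\Hom_{\mathscr R}(V_1,V_2)$ if $n=\nu=0$, and is zero otherwise.

Put $V=V_1^\vee\otimes V_2$. The weight $\nu$ part of $Q_V$ is $\MM^{\otimes\nu}\otimes K_\nu$, where $K_\nu$ is the complex of vector spaces with $K_\nu^i=V^i\otimes k[x,y,z,w]_{\nu+2i}$. So the group in question is
\[
\bigoplus_{c+i=n}H^c(C,\MM^{\otimes\nu})\otimes H^i(K_\nu).
\]
Consider a non-zero summand, and put $j=\nu+2i\geq0$. Then $2c+j=2n+\nu\leq1$, so $c=0$ and $j\in\{0,1\}$.

We check that the coefficients of a cycle $v\in V^i\otimes k[x,y,z,w]_j$ are killed by $\ell$. If $j=0$, then $v$ is killed by every $d_m$. If $j=1$, write $v=xv_x+yv_y+zv_z+wv_w$. The coefficients of $xz^2$ and $xw^2$ in $dv$ are $d_{z^2}v_x$ and $d_{w^2}v_x$. So $\ell v_x=0$, and likewise $\ell v_y=0$. Exchanging the pairs $(x,y)$ and $(z,w)$ gives $\ell v_z=\ell v_w=0$.

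As $\ell$ is injective in negative degrees, $i\geq0$, and so $\nu=j-2i\leq1$. Since $\MM$ has positive degree and no sections, $H^0(C,\MM^{\otimes\nu})\neq0$ forces $\nu=0$. Then $i=j=n=0$. Finally, $H^0(K_0)$ is the space of vectors in $V^0$ killed by all $d_m$. This proves the claim.

Now let
\[
S=\bigl\{Q_V\{\nu\}[n]:V\in\mathscr R\text{ simple},\ 2n+\nu\in\{0,1\}\bigr\},
\qquad
h(G)=\bigoplus_{2i+\mu\in\{-1,0\}}\HH^i(G|_C)_\mu.
\]
The values of $2n+\nu$ for two members of $S$ differ by at most one. So the claim and Schur's lemma give the conditions on morphisms in Lemma \ref{lemma-sort}. The sheaf $\HH^i(Q_V|_C)$ is a vector bundle concentrated in weight $-2i$. This gives the conditions on $h:\mathscr D\to\operatorname{QCoh}(C)$. Hence $h(K)$ is a vector bundle for every $K\in\langle S\rangle$.

The category $\langle S\rangle$ contains $Q_V\{\nu\}$ for all $V\in\mathscr R$ and $\nu\in\ZZ$. Perfect objects $G\in\mathscr D$ are compact, and satisfy $\Hom_{X_t}(G,K)=\bigoplus_\nu\Hom_{\mathscr D}(G\{\nu\},K)$ for all $K\in\mathscr D$. If $P\oplus P^\vee$ were $\otimes$-generating, $S$ would therefore be a set of compact generators of $\mathscr D$. By \cite[Lemma 2.2]{Nee}, $\langle S\rangle$ would contain every perfect object, including $\rho^*k(\xi)$ for a closed point $\xi\in C$. But $h(\rho^*k(\xi))=k(\xi)$ is not a vector bundle on $C$.
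\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counter}]
Let $C$ have genus two. Let $\MM$ be an even and $\MM'$ an odd theta characteristic. Both have degree one, $H^0(C,\MM)=0$, and $H^0(C,\MM')\neq0$. They become isomorphic on the \'etale double cover defined by the $2$-torsion line bundle $\MM\otimes\MM'^{-1}$. Construction \ref{construction} commutes with this base change, so (i) follows from Theorem \ref{thm-example}.

For (ii), keep this $X$ and $P$. The complex $P$ is $\otimes$-generating on $X\setminus C$, and $C$ is the support of an object of $\langle P\rangle_\otimes$ by Lemma \ref{lemma-jump}. By Lemma \ref{lemma-devissage}(ii), there must be a closed subscheme $Y$ with $Y_{red}=C$ on which $P$ is not $\otimes$-generating. On the other hand, $P|_C$ is $\otimes$-generating, and so is its pullback along the finite morphism $\rho:Y\to C$. This pullback and $P|_Y$ have the same restriction to $C$.
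\end{proof}

\section{Generating families of perfect complexes}\label{section-families}

\begin{theorem}
Let $S$ be a set of perfect complexes on $X$, each satisfying $(\dagger)$. The finite tensor products of members of $S$, including $\OO_X$, classically generate $\Dperf(X)$ if and only if for every $x\in X$ some finite direct sum of members of $S$ is big at $x$.
\end{theorem}

\begin{proof}
If the tensor products generate, then a classical generator of $\Dperf(X)$ is built from finitely many of them. So some finite direct sum of members of $S$ is $\otimes$-generating, and it is big everywhere by Theorem \ref{thm-main}.

Conversely, by Lemma \ref{lemma-spread}, the set of points at which a given complex is big is open in the constructible topology. Replacing $P$ by $P\oplus P'$ replaces each $Z(x)$ by a quasi-compact open subset, so by Remark \ref{remark-big} it can only enlarge this set. By compactness, one finite direct sum of members of $S$ is big at every point. It satisfies ($\dagger$), so Theorem \ref{thm-main} applies.
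\end{proof}

\begin{corollary}
A submonoid $S\subset\operatorname{Pic}(X)$ classically generates $\Dperf(X)$ if and only if, for every integral closed subscheme $Z\subset X$, some member of the group generated by $S$ is big on $Z$.
\end{corollary}

\begin{proof}
For a direct sum of line bundles, the components of a map $s$ as in Lemma \ref{lemma-big}(iii) are sections of members of the group they generate. So the sum is $\otimes$-big exactly when this group contains a big line bundle.
\end{proof}

\end{document}
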